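\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbf V}
\newcommand{\JJ}{\mathbf J}
\newcommand{\WW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\intG}{\int_{\Gamma(t)}}
\newcommand{\intX}{\int_{X(t)}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Boundedness for bulk-surface systems]{A short proof of global boundedness for bulk-surface systems on evolving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35K57, 35K58, 35R01, 35R37}
\keywords{Bulk-surface systems; Evolving domains; Bounded solutions; Energy estimates}

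\begin{document}

\begin{abstract}
Caetano, Elliott and Tang showed that a class of bulk-surface reaction-diffusion systems on evolving domains has global bounded solutions in every dimension. We give a short proof of this theorem. Maximal regularity, duality and the bootstrap are replaced by one energy estimate with an explicit test function. Together with a classical level-set bound, it yields $W\le C(1+W^\theta)$ with $\theta<1$ for a single number $W$ that controls the solution. One of the two mass dissipation hypotheses turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A bulk-surface system with moving boundary}

Let $d\ge1$ and $T>0$. For $t\in[0,T]$, let $\Omega(t)\subset\R^{d+1}$ be a bounded Lipschitz domain lying between a closed $C^2$-hypersurface $\Gamma(t)$ and an outer boundary $\pa D(t)$. Its outer normal is $\nu$. The bulk and the surface carry material velocities $\VV_\Omega$ and $\VV_\Gamma$. Following \cite{CET}, the motion of $\Omega_0=\Omega(0)$ and $\Gamma_0=\Gamma(0)$ is described by maps $\Phi_t$ such that
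\begin{enumerate}[label=($\Phi$\arabic*)]
\item $\Phi_t:\overline{\Omega_0}\to\overline{\Omega(t)}$ is a $C^2$-diffeomorphism carrying $\Gamma_0$ onto $\Gamma(t)$;
\item $\Phi_t$ is the flow of a $C^1$ field $\VV_p$, and $\VV_p\cdot\nu=\VV_\Gamma\cdot\nu$ on $\Gamma(t)$.
\end{enumerate}
Put $\JJ_\Omega=\VV_\Omega-\VV_p$, $\JJ_\Gamma=\VV_\Gamma-\VV_p$ and $j=\JJ_\Omega|_\Gamma\cdot\nu$. The field $\JJ_\Gamma$ is tangential. As is tacit in the formulation and proofs of \cite{CET}, the $C^2$-norms of $\Phi_t$, the material velocities, their divergences and $j$ are bounded on $[0,T]$. With a dot denoting the derivative along the flow, the system reads
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\dot u+u\na\cdot\VV_p+\na\cdot(\JJ_\Omega u)-\delta_\Omega\Delta u&=0&&\text{in }\Omega(t),\\
\delta_\Omega\na u\cdot\nu-ju&=f_1(u,w,z)&&\text{on }\Gamma(t),\\
\dot w+w\na_\Gamma\cdot\VV_p+\na_\Gamma\cdot(\JJ_\Gamma w)-\delta_\Gamma\Delta_\Gamma w&=f_2(u,w,z)&&\text{on }\Gamma(t),\\
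\dot z+z\na_\Gamma\cdot\VV_p+\na_\Gamma\cdot(\JJ_\Gamma z)-\delta_\Gamma'\Delta_\Gamma z&=f_3(u,w,z)&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with initial values $(u_0,w_0,z_0)$ and constants $\delta_\Omega,\delta_\Gamma,\delta_\Gamma'>0$. On $\pa D(t)$ we have the natural condition $\na u\cdot\nu=0$, which is built into the weak formulation of \cite{CET}. The model case is the binding of a ligand $u$ to a receptor $w$ to form a complex $z$. There $f_1=f_2=-f_3=z/\delta_K'-uw/\delta_K$ with $\delta_K,\delta_K'>0$.

\subsection{State of the art}

Alphonse, Elliott and Terra \cite{AET} obtained bounded solutions of the model case for $d\le2$. Caetano, Elliott and Tang \cite[Theorem 1.1]{CET} treated all dimensions and general nonlinearities. Their proof establishes $L^p$-maximal regularity on evolving surfaces, two duality lemmas, and a smoothing estimate obtained by iteration. These are combined in a bootstrap, which is followed by De Giorgi arguments. The use of duality to pass integrability from one component to another goes back to Hollis, Martin and Pierre \cite{HMP}.

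On fixed domains there are two established alternatives to duality. When one component is only consumed, and hence bounded by the maximum principle, Masuda \cite{Mas}, Haraux and Youkana \cite{HY} and Barabanova \cite{Bar} estimate the other component using a convex weight in the bounded one. See \cite{DA} for a recent classification of such functionals. When no component is known to be bounded, one can use the polynomial energies of Malham and Xin \cite{MX} and Kouachi \cite{Kou}. For two species these have the form $\int\sum_{i=0}^p\binom pi\kappa^{i^2}w^iz^{p-i}$. Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} developed them for rough coefficients, absorbing the reaction terms by a Gagliardo--Nirenberg inequality. Morgan and Tang \cite{MT} combined them with duality for bulk-surface systems on fixed domains; see also \cite{YT}.

\subsection{Main result}

The functions $f_i:\R^3\to\R$ are locally Lipschitz. The hypotheses of \cite{CET}, all imposed on $[0,\infty)^3$, are:
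\begin{enumerate}[label=(A\arabic*)]
\item $f_1(0,w,z)$, $f_2(u,0,z)$ and $f_3(u,w,0)$ are nonnegative;
\item $f_2+f_3\le0$;
\item $f_1+f_2\le0$, or $f_1+f_3\le0$;
\item $f_1\le C(1+w^\alpha+z^\alpha)$ for some $\alpha>0$;
\item one of $f_2,f_3$ is at most $C(1+w^\beta+z^\beta)$, where $0\le\beta<\frac{d+4}{d+2}$;
\item $|f_2|$ and $|f_3|$ are bounded by a polynomial in $(u,w,z)$.
\end{enumerate}
The model case satisfies them with $\alpha=\beta=1$.

Let $X$ stand for $\Omega$ or $\Gamma$. When $X=\Gamma$, gradients and divergences are tangential. The evolving spaces $L^p_{L^q(X)}$, $L^2_{H^1(X)}$ and $L^2_{H^1(X)^*}$ are defined by pulling back with $\Phi_t$, as in \cite{AES,CET}. We set
\[
\WW(X)=\{y\in L^2_{H^1(X)}:\ \dot y\in L^2_{H^1(X)^*}\},
\]
where $\int_0^T\langle\dot y,\eta\rangle=-\int_0^T\intX y(\dot\eta+\eta\na\cdot\VV_p)$ for regular $\eta$ vanishing near $t=0$ and $t=T$. With $j_\Omega=j$ and $j_\Gamma=0$, define
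\[
\cA_\delta(y,\eta)=\intX\Big(\delta\na y\cdot\na\eta+(\JJ_X\cdot\na y+y\na\cdot\VV_X)\eta\Big)-\intG j_Xy\eta .
\]
For $g\in L^2_{L^2(\Gamma)}$, we say that $y\in\WW(X)$ \emph{solves $P(X,\delta)$ with source $g$} if, for almost every $t$,
\begin{equation}\label{lin}
\langle\dot y,\eta\rangle+\cA_\delta(y,\eta)=\intG g\eta\qquad\text{for all }\eta\in H^1(X(t)).
\end{equation}
A \emph{weak solution} of \eqref{sys} is a triple $(u,w,z)$ that takes the initial values and solves $P(\Omega,\delta_\Omega)$, $P(\Gamma,\delta_\Gamma)$, $P(\Gamma,\delta_\Gamma')$ with sources $f_1(u,w,z)$, $f_2(u,w,z)$, $f_3(u,w,z)$, respectively. These are the integral identities of \cite{CET}, since $y\na\cdot\VV_p+\na\cdot(\JJ_Xy)=\JJ_X\cdot\na y+y\na\cdot\VV_X$.

\begin{theorem}[Existence, uniqueness and boundedness]\label{thm:main}
Assume {\rm($\Phi$1), ($\Phi$2), (A1), (A2)} and {\rm(A4)--(A6)}. Let $u_0\in L^\infty(\Omega_0)$ and $w_0,z_0\in L^\infty(\Gamma_0)$ be nonnegative. Then \eqref{sys} has exactly one bounded nonnegative weak solution on $[0,T]$, and
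\[
\|u\|_{L^\infty_{L^\infty(\Omega)}}+\|w\|_{L^\infty_{L^\infty(\Gamma)}}+\|z\|_{L^\infty_{L^\infty(\Gamma)}}\le C(T).
\]
Moreover, $\dot w$ and $\dot z$ are square integrable over $t_0<t<T$ for every $t_0>0$. If $w_0,z_0\in H^1(\Gamma_0)$, this also holds for $t_0=0$.
\end{theorem}

Since $T$ is arbitrary, uniqueness makes the solution global.

\begin{remark}\label{rem}\hfill
\begin{itemize}
\item This is \cite[Theorem 1.1]{CET}, without the hypothesis {\rm(A3)}. The convergence to equilibrium also studied in that paper is not considered here.
\item The definition of a solution in \cite{CET} asks for $\dot w,\dot z\in L^2_{L^2(\Gamma)}$ up to $t=0$. For data that are only bounded, this has to be read as in Theorem \ref{thm:main}. Indeed, if all velocities and reactions vanish, then $w$ solves the heat equation, and an eigenfunction expansion shows that $\pa_tw\in L^2(\Gamma_0\times(0,T))$ only if $w_0\in H^1(\Gamma_0)$. Our uniqueness statement holds in the larger class $\WW$.
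\end{itemize}
\end{remark}

\subsection{Key ideas}

Suppose that (A5) holds for $f_2$. Let $a$ solve the equation of $w$ with source $f_2^-=\max\{-f_2,0\}$ and zero initial value. Thus $a$ records the receptors that have been consumed. The sum $w+a$ has source $f_2^+$, which grows slowly. With $s=1+w+z$ and $q=(d+2)/2$, a linear estimate gives
\[
0\le w,\,a\le W:=C\Big(1+\|s\|^\beta_{L^\infty_{L^{\beta q}(\Gamma)}}\Big).
\]
By (A2), the source of $z$ is at most the nonnegative source of $a$. This forces $\|z(t)\|_{L^p}\le C_pW$ for every finite $p$, whatever the two diffusion coefficients are. To see it, we differentiate $\int\psi^p$, where
\[
\boxed{\ \psi=K+\frac zW+\frac12\Big(2-\frac aW\Big)^2\ }
\]
and $K$ is a large constant. The reaction terms have the right sign, and the square produces a term $\psi|\na a|^2$ that absorbs the mismatch between the diffusions. Since the mass of $s$ is bounded, H\"older's inequality then gives $W\le C(1+W^\theta)$. One can take $\theta<1$ when $\beta<1+1/q=\frac{d+4}{d+2}$, which is exactly (A5).

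The convex weight in a bounded variable is the idea of \cite{Mas,HY,Bar}, and the resulting estimate plays the role of the duality lemma of \cite{HMP}. Interpolation against the mass is classical \cite{Ali}. The step that we have not seen elsewhere is to put the weight on the auxiliary function $a$, and to close the estimate through its linear dependence on the unknown bound $W$. Compared with the energies of \cite{FMTY,MT}, a single power replaces the $p+1$ weighted monomials, and no reaction term is left to absorb. The rest of the proof is linear theory, which we include.

\medskip
\noindent\textbf{Notation.} Constants $C$ may depend on $T$, the geometry, the coefficients, the exponents and the bounds in the hypotheses. In Subsection \ref{sub:proof} they may also depend on the sup-norms of the initial data, but never on the truncation level $N$. We write $q'=q/(q-1)$ and $y^\pm=\max\{\pm y,0\}$. The norms $\|\cdot\|_2$ and $\|\cdot\|_{H^1}$ are taken over $X(t)$, and $\|\cdot\|_{\infty,p}$ is the norm of $L^\infty_{L^p(\Gamma)}$.

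\section{Global existence and boundedness}

Subsection \ref{sub:lin} recalls the $L^2$-theory of \eqref{lin}. Subsection \ref{sub:sup} proves one pointwise bound that serves for all three equations. Subsection \ref{sub:transfer} contains the main estimate, and Subsection \ref{sub:proof} concludes.

\subsection{Linear equations in evolving domains}\label{sub:lin}

The maps $\Phi_t$ are uniformly bi-Lipschitz, so the Sobolev and trace inequalities hold with constants independent of $t\in[0,T]$. In particular,
\begin{equation}\label{garding}
\|v\|_{L^2(\Gamma(t))}^2\le C\|v\|_2\|v\|_{H^1},\qquad
\cA_\delta(v,v)\ge\tfrac\delta2\|v\|_{H^1}^2-C\|v\|_2^2 .
\end{equation}
The first inequality is trivial for $X=\Gamma$ and is the trace inequality \cite[Theorem 1.5.1.10]{Gri} for $X=\Omega$. The second follows from it by Young's inequality. The next lemma is standard; compare \cite{AES}.

\begin{lemma}\label{lem:lin}\hfill
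\begin{enumerate}[label={\rm(\roman*)}]
\item For $y(0)\in L^2(X(0))$ and $g\in L^2_{L^2(\Gamma)}$, the problem $P(X,\delta)$ has a unique solution.
\item Let $y\in\WW(X)^n$, and let $F\in C^1(\R^n)$ have Lipschitz gradient. Then $\intX F(y)$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{chain}
\frac d{dt}\intX F(y)=\sum_{i=1}^n\langle\dot y_i,\pa_iF(y)\rangle+\intX F(y)\na\cdot\VV_p .
\end{equation}
If $y$ is bounded, it suffices that $F$ be smooth near the closure of its range.
\item If $y$ solves $P(\Gamma,\delta)$ and $y(t_0)\in H^1(\Gamma(t_0))$, then $\dot y$ is square integrable over $t_0<t<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=H^1(X(0))$ and $\tilde y=y\circ\Phi_t$, and let $\rho$ be the Jacobian of $\Phi_t$ on $X(0)$. Both $\rho$ and $1/\rho$ are Lipschitz in $(x,t)$, and $\pa_t\rho=\rho\,(\na\cdot\VV_p)\circ\Phi_t$. Hence $\WW(X)$ corresponds to $L^2(0,T;V)\cap H^1(0,T;V^*)$, and $\langle\dot y,\eta\rangle=\langle\pa_t\tilde y,\rho\tilde\eta\rangle$. We use the following facts from \cite[Chapters 1 and 3]{LM}. This space embeds in $C([0,T];L^2)$ and contains $C^1([0,T];V)$ densely. Moreover, by Lions' theorem, $\pa_t\tilde y+B(t)\tilde y=\ell$ has a unique solution in it for every $\ell\in L^2(0,T;V^*)$ and $\tilde y(0)\in L^2$, provided that $B(t):V\to V^*$ is measurable, uniformly bounded and satisfies a uniform G\r{a}rding inequality.

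With $\rho\tilde\eta$ as the test function, \eqref{lin} takes this form, which gives (i). Formula \eqref{chain} is immediate for $\tilde y\in C^1([0,T];V)^n$. Its time integral passes to the limit, because along an approximating sequence $\pa_iF(y)$ converges weakly in $L^2_{H^1(X)}$ and $\dot y_i$ converges strongly in the dual. For bounded $y$, cut off $F$ away from the range. This gives (ii).

For (iii), move the lower order terms into the source to obtain
\[
\langle\pa_t\tilde y,\rho\zeta\rangle+\int_{\Gamma_0}A\na\tilde y\cdot\na\zeta=\int_{\Gamma_0}\rho G\zeta\qquad(\zeta\in V).
\]
Here $G\in L^2(\Gamma_0\times(0,T))$, and $A$ is symmetric, uniformly positive definite and Lipschitz in $t$. Take Galerkin approximations $y_n$ with $y_n(t_0)\to\tilde y(t_0)$ in $V$. Testing with $\pa_ty_n$ gives
\[
\int_{\Gamma_0}\rho|\pa_ty_n|^2+\frac d{dt}\int_{\Gamma_0}A\na y_n\cdot\na y_n\le\int_{\Gamma_0}\rho G^2+C\int_{\Gamma_0}|\na y_n|^2 .
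\]
By Gronwall's inequality, $\na y_n$ and $\pa_ty_n$ are bounded in $L^2(\Gamma_0\times(t_0,T))$. By uniqueness, the weak limit of $y_n$ is $\tilde y$.
\end{proof}

\subsection{A pointwise bound}\label{sub:sup}

We use the level-set method of De Giorgi and Stampacchia \cite{Sta}. The source is counted only where the solution is positive, so the same lemma will also give nonnegativity.

\begin{lemma}\label{lem:sup}
Let $q<\infty$, with $q>\max\{1,d/2\}$ if $X=\Gamma$ and $q>d+1$ if $X=\Omega$. If $y$ solves $P(X,\delta)$ with source $g$, then almost everywhere
\[
y\le C\Big(\|y(0)^+\|_{L^\infty}+\|g^+\mathbf 1_{\{y>0\}}\|_{\infty,q}\Big).
\]
\end{lemma}

\begin{proof}
We may divide $y$ by any number larger than the bracket. It therefore suffices to prove $y\le C$ when the bracket is at most $1$. For $k\ge1$, put $v=(y-k)^+$ and $m=m(k)=\sup_t|\{x\in X(t):y(x,t)>k\}|$.

There are exponents $\sigma,\tau>0$ with $\sigma+\tau>\frac12$ such that
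\begin{equation}\label{sob}
\|v\|_2\le Cm^\sigma\|v\|_{H^1},\qquad
\|v\|_{L^{q'}(X(t))}+\|v\|_{L^{q'}(\Gamma(t))}\le Cm^\tau\|v\|_{H^1}.
\end{equation}
Indeed, if $H^1(X)\subset L^r(X)$ with $r>2$, H\"older's inequality gives the first bound with $\sigma=\frac12-\frac1r$. For $X=\Gamma$, the condition on $q$ allows $r>2q'$, and we take $\tau=\frac1{q'}-\frac1r$. For $X=\Omega$, it allows $\sigma>\frac1q$. The trace embedding $W^{1,q'}(\Omega)\to L^{q'}(\Gamma)$ and H\"older's inequality then give $\tau=\frac12-\frac1q$.

Test \eqref{lin} with $v$. We have $\cA_\delta(y,v)=\cA_\delta(v,v)+k\cA_\delta(1,v)$, and \eqref{sob} gives
\[
\intG gv-k\cA_\delta(1,v)\le Ckm^\tau\|v\|_{H^1}.
\]
By \eqref{garding}, \eqref{chain} and Young's inequality, $E=\|v\|_2^2$ satisfies
\[
E'+\tfrac\delta2\|v\|_{H^1}^2\le CE+Ck^2m^{2\tau},\qquad E(0)=0.
\]
If $m>0$, then $\|v\|_{H^1}^2\ge C^{-1}m^{-2\sigma}E$, and integration gives $E\le Ck^2m^{2\sigma+2\tau}$. This is trivially true if $m=0$. With $\gamma=2\sigma+2\tau-1>0$, Chebyshev's inequality yields
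\begin{equation}\label{levels}
(l-k)^2\,m(l)\le C_1k^2\,m(k)^{1+\gamma}\qquad\text{for }l>k\ge1.
\end{equation}
The case $k=1$ shows that $m(l)\le C(l-1)^{-2}$. So we can fix $k_0>1$, independent of $y$, with $16C_1m(k_0)^\gamma\le4^{-1/\gamma}$. For $m_i=m(k_0(2-2^{-i}))$, inequality \eqref{levels} gives $m_{i+1}\le16C_14^im_i^{1+\gamma}$. By induction, $m_i\le4^{-i/\gamma}m_0$. Hence $m(2k_0)=0$, that is, $y\le2k_0$.
\end{proof}

\subsection{Comparing two diffusion coefficients}\label{sub:transfer}

The following lemma takes the place of maximal regularity and duality. Its constant does not depend on the size of the sources.

\begin{lemma}\label{lem:transfer}
Let $a$ solve $P(\Gamma,\delta)$ with source $h\ge0$, and let $b$ solve $P(\Gamma,\delta')$ with source $\hat h\le h$. Assume that $b$ is bounded and nonnegative, and that $0\le a\le W$ and $b(0)\le W$ for some number $W>0$. Then
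\[
\|b\|_{\infty,p}\le C_pW\qquad\text{for all }2\le p<\infty,
\]
where $C_p$ depends only on $p$, $\delta$, $\delta'$, $T$, the geometry and the velocities.
\end{lemma}

\begin{proof}
By linearity we may take $W=1$, so that $1\le2-a\le2$. Set
\[
\psi=K+b+\tfrac12(2-a)^2,\qquad K=1+\frac{2(p-1)(\delta-\delta')^2}{\delta\delta'}.
\]
Test the equation of $b$ with $\psi^{p-1}$ and that of $a$ with $-(2-a)\psi^{p-1}$, and add. Using \eqref{chain} and $\na b=\na\psi+(2-a)\na a$, we get
\begin{equation}\label{energy}
\frac1p\frac d{dt}\intG\psi^p+\intG\psi^{p-2}Q=\intG\big(\hat h-(2-a)h\big)\psi^{p-1}+\intG R\,\psi^{p-1},
\end{equation}
where
\begin{align*}
Q&=(p-1)\delta'|\na\psi|^2+(p-1)(\delta'-\delta)(2-a)\na a\cdot\na\psi+\delta\psi|\na a|^2,\\
R&=-\JJ_\Gamma\cdot\na\psi-\big(b-a(2-a)\big)\na\cdot\VV_\Gamma+\tfrac1p\psi\na\cdot\VV_p .
\end{align*}
The first integral on the right of \eqref{energy} is nonpositive, because $\hat h\le h\le(2-a)h$. By Young's inequality, the middle term of $Q$ is bounded in absolute value by
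\[
2(p-1)|\delta-\delta'|\,|\na a|\,|\na\psi|\le\tfrac12(p-1)\delta'|\na\psi|^2+\delta K|\na a|^2 .
\]
Since $\psi\ge K$, it follows that $Q\ge\frac12(p-1)\delta'|\na\psi|^2$. Finally, $|R|\le C(|\na\psi|+\psi)$, so that $R\psi\le Q+C_p\psi^2$. Therefore
\[
\frac d{dt}\intG\psi^p\le C_p\intG\psi^p .
\]
As $\psi(0)\le K+3$ and $b\le\psi$, Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

The hypotheses of the theorem are symmetric in the two surface species, so we assume that (A5) holds for $f_2$. Increasing $\beta$ if necessary, we also assume $\beta\ge1$.

\step{Step 1. A truncated system.} For $N\ge1$, let $f_i^N$ be $f_i$ composed with the nearest-point projection of $\R^3$ onto $[0,N]^3$. These functions are bounded and globally Lipschitz. We claim that \eqref{sys}, with $f_i^N$ in place of $f_i$, has a unique weak solution.

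If $y$ solves $P(X,\delta)$ with source $g$ and $y(0)=0$, then testing with $y$ and using \eqref{garding} gives
\[
\frac d{dt}\|y\|_2^2+\tfrac\delta2\|y\|_{H^1}^2\le C\|y\|_2^2+C\|g\|_{L^2(\Gamma(t))}^2 .
\]
Multiply by $e^{-\lambda t}$ and integrate. For large $\lambda$, the first inequality in \eqref{garding} yields
\[
\sqrt\lambda\int_0^Te^{-\lambda t}\|y\|_{L^2(\Gamma(t))}^2\le C\int_0^Te^{-\lambda t}\big(\lambda\|y\|_2^2+\|y\|_{H^1}^2\big)\le C\int_0^Te^{-\lambda t}\|g\|_{L^2(\Gamma(t))}^2 .
\]
Given $\xi\in(L^2_{L^2(\Gamma)})^3$, solve the three linear problems with sources $f_i^N(\xi)$ and initial values $u_0,w_0,z_0$, and restrict the solutions to $\Gamma(t)$. By the last estimate, this map is a contraction for the norm with weight $e^{-\lambda t}$, once $\lambda$ is large depending on $N$. Its fixed points correspond exactly to the weak solutions, which proves the claim.

Let $(u,w,z)$ be this solution and put $g_i=f_i^N(u,w,z)$. By (A1), each $g_i$ is nonnegative wherever the corresponding unknown is negative. Lemma \ref{lem:sup}, applied to $-u$, $-w$ and $-z$, shows that $u,w,z\ge0$. Applied to $u$, $w$ and $z$, it shows that they are bounded, with a bound that may depend on $N$.

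Set $s=1+w+z$. The projection does not increase nonnegative coordinates, so for some $\mu\ge1$,
\begin{equation}\label{growth}
g_2+g_3\le0,\qquad g_1\le Cs^\alpha,\qquad g_2\le Cs^\beta,\qquad g_3\le C(s+u)^\mu .
\end{equation}
Test the two surface equations with $1$. Since $\JJ_\Gamma$ is tangential and $\Gamma(t)$ is closed, we obtain $\frac d{dt}\intG(w+z)=\intG(g_2+g_3)\le0$. Thus
\begin{equation}\label{mass}
\|s\|_{\infty,1}\le C.
\end{equation}

\step{Step 2. The sublinear inequality.} Let $q=(d+2)/2$. Let $a$ solve $P(\Gamma,\delta_\Gamma)$ with source $g_2^-$ and $a(0)=0$. Lemma \ref{lem:sup}, applied to $-a$, gives $a\ge0$. The function $w+a$ solves $P(\Gamma,\delta_\Gamma)$ with source $g_2^+\le Cs^\beta$, so the same lemma gives
\begin{equation}\label{W}
w+a\le W:=C_0\big(1+\|s\|_{\infty,\beta q}^\beta\big).
\end{equation}
Here $C_0$ is independent of $N$, and we take $C_0\ge1+\|z_0\|_{L^\infty}$. The number $W$ is finite by Step 1. Since $g_3\le-g_2\le g_2^-$, Lemma \ref{lem:transfer} applies to $a$ and $b=z$. Together with $w\le W$, it yields
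\begin{equation}\label{Lp}
\|s\|_{\infty,p}\le C_pW\qquad\text{for all }2\le p<\infty.
\end{equation}
By (A5) we have $\beta-1/q<1$. Fix $p>\max\{2,\beta q\}$ so large that $\theta=(\beta-1/q)p'<1$. H\"older's inequality, \eqref{mass} and \eqref{Lp} give
\[
\|s\|_{\infty,\beta q}^\beta\le\|s\|_{\infty,1}^{\beta-\theta}\,\|s\|_{\infty,p}^{\theta}\le CW^\theta .
\]
By the definition of $W$, this means that $W\le C(1+W^\theta)$. Hence $W\le C$.

\step{Step 3. Removing the truncation.} By \eqref{W} and \eqref{Lp}, we now have $w\le C$ and $\|s\|_{\infty,p}\le C_p$ for every finite $p$. Apply Lemma \ref{lem:sup} with exponent $d+2$, first to $u$ and then to $z$. By \eqref{growth},
\[
u\le C\big(1+\|s^\alpha\|_{\infty,d+2}\big)\le C,\qquad
z\le C\big(1+\|(s+u)^\mu\|_{\infty,d+2}\big)\le C.
\]
In the second estimate we used that the bound on $u$ passes to its trace. None of these constants depends on $N$. For large $N$ we therefore have $g_i=f_i(u,w,z)$, and $(u,w,z)$ is a weak solution of \eqref{sys} with the required bounds.

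Any two bounded nonnegative weak solutions solve the same truncated system for large $N$, so they coincide by Step 1. Finally, $w(t_0)$ and $z(t_0)$ belong to $H^1(\Gamma(t_0))$ for almost every $t_0$. Lemma \ref{lem:lin}(iii) then gives the assertions about $\dot w$ and $\dot z$. \qed

\begin{remark}
Step 2 works with any $q>\max\{1,d/2\}$ such that $\beta<1+1/q$. Theorem \ref{thm:main} therefore holds in the larger range $\beta<1+\min\{1,2/d\}$.
\end{remark}

\end{document}
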